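\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[english]{babel}
\usepackage{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Convergence and oscillation of degrees in the connected component of the partial duplication graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
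\maketitle

\begin{abstract}
We determine the almost sure behaviour of the degree distribution of the connected component of the partial duplication graph, for every duplication parameter $p\in(0,1)$. Jordan proved that this distribution converges in probability when $p<e^{-1}$.

We show that it converges to a probability distribution if and only if $p\leq e^{-1}$, and that the convergence is then almost sure. When $e^{-1}<p<p_c$, where $p_ce^{p_c}=1$, the distribution is tight but, almost surely, the proportion of vertices of each degree oscillates for ever, periodically in the logarithm of the number of vertices. This disproves a conjecture of Hermann and Pfaffelhuber and a prediction of Ispolatov, Krapivsky and Yuryev. When $p\geq p_c$ the degrees escape to infinity, with a Rayleigh or Gaussian limit on the logarithmic scale. In each case we also find the asymptotic size of the component.
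\end{abstract}

\section{Introduction}

The partial duplication graph grows one vertex at a time: a uniformly chosen vertex is copied, and the copy keeps each edge of its parent independently with probability $p$. It was proposed as a model of biological networks by Bhan, Galas and Dewey \cite{bhan}; see also Chung, Lu, Dewey and Galas \cite{chung}. A copy which keeps no edge remains isolated, and Hermann and Pfaffelhuber \cite{hp16} proved that the proportion of isolated vertices tends to $1$ precisely when $p\leq p_c$, where $p_c\approx0.567$ solves $pe^p=1$. If the initial graph is connected then the other vertices form a single component, which is the object of this paper.

Ispolatov, Krapivsky and Yuryev \cite{iky} predicted that the degree distribution of this component has a limit for $p<\frac12$, with a power law tail whose index is $-2$ throughout $e^{-1}\leq p<\frac12$. For $p<e^{-1}$, Jordan \cite{jordan} proved convergence in probability and identified the index, and Jacquet, Turowski and Szpankowski \cite{jts} showed that the tail of the limit is asymptotic to an exact power law. For $e^{-1}\leq p<p_c$, Hermann and Pfaffelhuber \cite{hp21} found the growth exponent of the expected size of the component. They also obtained convergence of its expected degree distribution under an unproved hypothesis, and conjectured that the hypothesis can be dropped \cite[Proposition 2.5 and Remark 2.7]{hp21}. For $p>p_c$, Barbour and Lo \cite{bl} proved a central limit theorem, on the logarithmic scale, for the expected degree distribution.

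Our aim is to describe the empirical degree distribution almost surely for all $p\in(0,1)$. The conjectured convergence and the index $-2$ turn out to be correct at $p=e^{-1}$, but both fail for every $p\in(e^{-1},p_c)$. The reason for the oscillation is arithmetic. In continuous time the logarithm of a large degree drifts upwards at speed $p$, and drops by almost exactly $\log(1/p)$ when we pass from a vertex to its copy. For $p>e^{-1}$ a typical vertex of small degree has ancestors of very large degree, and it inherits from them a phase which is never forgotten.

\subsection{Related models and methods}

If the copy may also be joined to its parent, the behaviour is different: Dey, Maitra, Manthripragada and Terlov \cite{dey} show that the degree distribution of that model converges in probability for all $p<p_c$.

We use the tracked vertex of \cite{jordan} and the dual process of \cite{hp16,hp21}. The degree of the tracked vertex is a branching process in a random environment, and our three cases below $p_c$ correspond to the strongly, intermediately and weakly subcritical cases of that theory; see Geiger, Kersting and Vatutin \cite{gkv} and Afanasyev, B\"oinghoff, Kersting and Vatutin \cite{abkv}. The powers of $\log n$ below are familiar from there, but our environment is of lattice type and we do not use those results. Instead we solve a recurrence for moments by means of an infinite product, an idea which appears in \cite{jts} and in the work of Patie and Savov \cite{ps} on exponential functionals of L\'evy processes. To pass from expectations to the graph we split the degree counts into martingale increments, a standard device which is also used in \cite{dey}.

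\section{Definitions and results}

Fix $p\in(0,1)$ and a connected graph $G_{n_0}$ with $n_0\geq2$ vertices. To obtain $G_{n+1}$ from $G_n$, choose a vertex uniformly and add a new vertex, joined independently with probability $p$ to each neighbour of the chosen one. Let $N_{n,k}$ be the number of vertices of degree $k$ in $G_n$, let $N_{n,+}=\sum_{k\geq1}N_{n,k}$ be the size of the connected component, and let $U_n$ be the degree of a uniformly chosen vertex of $G_n$.

Write
$$L=\log(1/p),\qquad T=L/p,\qquad \kappa(\theta)=p\theta+p^\theta .$$
Let $\gamma$ be the point at which $\kappa$ is smallest on $[0,1]$, and put $\lambda=\kappa(\gamma)$. The table gives these values and defines a further exponent $\chi$.
$$\begin{array}{c|ccccc}
&p<e^{-1}&p=e^{-1}&e^{-1}<p<p_c&p=p_c&p>p_c\\ \hline
\gamma&1&1&1+(\log L)/L&0&0\\
\lambda&2p&2p&p\gamma+p/L&1&1\\
\chi&0&1/2&3/2&1/2&0
\end{array}$$

\begin{thm}\label{main}
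\begin{enumerate}
\item Let $p\leq e^{-1}$. There is a probability distribution $(a_k)_{k\geq1}$, depending only on $p$, such that $N_{n,k}/N_{n,+}\to a_k$ almost surely and $\pr(U_n=k\mid U_n\neq0)\to a_k$ for each $k$. If $p=e^{-1}$ then $k^2a_k$ has a finite positive limit.
\item Let $e^{-1}<p<p_c$. There is a random probability distribution $(a_k(\tau))_{k\geq1}$, continuous and $T$-periodic in $\tau\in\R$, such that almost surely
$$\sum_{k\geq1}\left|\frac{N_{n,k}}{N_{n,+}}-a_k(\log n)\right|\to0 .$$
Almost surely none of the functions $a_k(\cdot)$ is constant, so there is no $k\geq1$ for which $N_{n,k}/N_{n,+}$ converges. Nor is there any $k\geq1$ for which $\pr(U_n=k\mid U_n\neq0)$ converges. There are $c,C\in(0,\infty)$, depending only on $p$, such that almost surely, for all $\tau$ and all $k\geq2$,
$$ck^{-\gamma}\log k\leq\sum_{l\geq k}a_l(\tau)\leq Ck^{-\gamma}\log k .$$
\item Let $p\geq p_c$. The proportion of the vertices of the connected component whose degree exceeds
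$$\exp\left((p-L)\log n+yL\sqrt{\log n}\right)$$
converges almost surely to $Q(y)$. Here $Q(y)=e^{-y^2/2}$ for $y>0$ if $p=p_c$, and $Q(y)=(2\pi)^{-1/2}\int_y^\infty e^{-u^2/2}du$ for $y\in\R$ if $p>p_c$. In particular $N_{n,k}/N_{n,+}\to0$ almost surely for each $k\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{size}
For every $p\in(0,1)$ there is a random continuous $T$-periodic function $\Xi:\R\to(0,\infty)$ such that, almost surely,
$$N_{n,+}\sim\Xi(\log n)\,n^\lambda(\log n)^{-\chi}.$$
The function $\Xi$ is almost surely non-constant if $e^{-1}<p<p_c$, and is constant in $\tau$ otherwise.
\end{thm}

The number of edges is almost surely of exact order $n^{2p}$ \cite{hp16,jordan}. Hence the mean degree of the component has order $\sqrt{\log n}$ at $p=e^{-1}$ and grows like a power of $n$ for every larger $p$, whereas logarithmic growth was predicted in \cite{iky} for $e^{-1}\leq p<\frac12$. We do not determine the order of $N_{n,k}$ for fixed $k$ when $p\geq p_c$.

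Section \ref{mean} gives the asymptotics of the expected degree counts, and Section \ref{as} transfers them to the graph. Section \ref{osc} shows that the oscillations are really present, and Section \ref{super} deals with $p\geq p_c$.

As in \cite{jordan}, we work with the process $(\G_t)_{t\geq0}$, started from $G_{n_0}$, in which each vertex duplicates at rate $1$. Its number of vertices $|\G_t|$ is a Yule process, and $e^{-t}|\G_t|\to Y\in(0,\infty)$ almost surely and in $L^1$. If $\sigma_n$ is the first time with $n$ vertices, then we can take $G_n=\G_{\sigma_n}$. The sequence $(\sigma_n)$ is independent of $(G_n)$, and
\begin{equation}\label{clock}\sigma_n-\log n\to-\log Y\quad\text{almost surely.}\end{equation}
The process can be built from independent ingredients: a Yule tree $\cT_v$ of descendants for each initial vertex $v$ (which counts as its own descendant), and for each initial edge a family of coins deciding which of its potential descendants are kept. Our results on $(\G_t)$ hold for any finite initial graph with at least one edge.

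Let $Z_t(j)$ be the number of vertices of degree $j\geq1$ in $\G_t$. Functions of the degree always vanish at $0$, and $\ip zf=\sum_{j\geq1}z(j)f(j)$. We write $\one_{\geq k}$ for the indicator of $[k,\infty)$, and put
$$f_x(j)=1-(1-x)^j,\qquad b(t)=(1+t)^{-\chi}e^{\lambda t}.$$
The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{The tracked vertex and periodic asymptotics}\label{mean}

Let $(D_t)$ be the degree of the tracked vertex of \cite{jordan}. From state $j$ it jumps to $j+1$ at rate $pj$, and to a $\mathrm{Bin}(j,p)$ variable at rate $1$. The semigroup $M_tf(j)=e^t\E_jf(D_t)$ has generator
$$Af(j)=pj(f(j+1)-f(j))+\E f(\mathrm{Bin}(j,p)),$$
and $M_tf(j)$ is the expected sum of $f(\deg u)$ over the descendants $u$, after time $t$, of a vertex of degree $j$. Thus $\ip{Z_s}{M_{t-s}f}$, $0\leq s\leq t$, is a martingale if $f$ has polynomial growth.

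Let $(X_t)$ be the process on $(0,1]$ which follows $\dot X=pX(1-X)$ and is multiplied by $p$ at rate $1$. The duality of Hermann and Pfaffelhuber \cite{hp16,hp21} states that
\begin{equation}\label{dual}M_tf_x(j)=e^t\,\E_xf_{X_t}(j).\end{equation}
Let $S_t$ equal $pt$ minus $L$ times a Poisson process of rate $1$, so that $e^t\E e^{\theta S_t}=e^{\kappa(\theta)t}$. Solving the linear equation for $1/X$ and reversing time gives
\begin{equation}\label{affine}1/X_t\overset{d}{=}e^{-S_t}/x+I_t,\qquad I_t=p\int_0^te^{-S_u}du .\end{equation}
Put $\mu_s(t,x)=e^t\E_xX_t^s$. By \eqref{affine}, $\mu_s(t,x)\leq e^{\lambda t}$ for $s\geq\gamma$. By \eqref{dual},
\begin{equation}\label{binom}M_tf_x(j)=\sum_{n=1}^j(-1)^{n-1}\binom jn\mu_n(t,x),\qquad
M_t\one_{\geq1}(j)\leq\tfrac43j^s\mu_s(t,\tfrac34)\quad(0<s\leq1),\end{equation}
where we used $\one_{\geq1}\leq\frac43f_{3/4}$ and $f_x(j)\leq(jx)^s$.

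In the rest of this section $p\leq p_c$. Let $\omega=2\pi/L$ and $\phi(\theta)=\kappa(\theta)/p=\theta+p^{\theta-1}$. For $m\in\Z$ put
$$\gamma_m=\gamma+\ii\omega m,\qquad\alpha_m=\phi(\gamma_m)=\alpha_0+\ii\omega m,\qquad\lambda_m=p\alpha_m=\lambda+2\pi\ii m/T,$$
$$H_m(j)=\sum_{n=1}^j\binom jn\prod_{l=1}^{n-1}\frac{\alpha_m-\phi(l)}l .$$
Note that $H_m(1)=1$, and that $H_0(j)=j$ if $p\leq e^{-1}$. The $m$th Fourier coefficient of a $T$-periodic function $h$ is $T^{-1}\int_0^Th(t)e^{-2\pi\ii mt/T}dt$.

\begin{prop}\label{annealed}
For each $\epsilon>0$ there is $C$ such that $M_t\one_{\geq1}(j)\leq Cj^{\gamma+\epsilon}b(t)$ for all $j$ and $t$. There are functions $h_k(t,j)$, continuous and $T$-periodic in $t$, such that for all $j,k\geq1$
$$M_t\one_{\geq k}(j)/b(t)-h_k(t,j)\to0\quad\text{as }t\to\infty .$$
\begin{enumerate}
\item If $p\leq e^{-1}$ then $h_k(t,j)=j\nu_0([k,\infty))$ for a finite non-zero measure $\nu_0$ on $\N$. If $p=e^{-1}$ then $\nu_0(k)\sim ck^{-2}$.
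\item If $e^{-1}<p<p_c$, the $m$th Fourier coefficient of $h_k(\cdot,j)$ is $H_m(j)\nu_m([k,\infty))$, where the $\nu_m$ are finite non-zero complex measures on $\N$. The measure $\nu_0$ is non-negative, and $\nu_0(k)\sim ck^{-1-\gamma}\log k$.
\item If $p=p_c$ then $h_k(t,j)=(2\pi)^{-1/2}H_0(j)$.
\end{enumerate}
\end{prop}

For $p<e^{-1}$ this follows from $M_t\one_{\geq1}(j)\leq je^{2pt}$ and from \cite[Section 3]{jordan}. It is shown there that $e^{(1-2p)t}\pr_j(D_t=k)$ is $j/k$ times the transition probability from $j$ to $k$ of an irreducible positive recurrent chain on $\N$. Until the end of the proof we therefore assume that $e^{-1}\leq p\leq p_c$, and we begin with an exact formula for $\mu_s$.

In this range $\phi'(\theta)=1-p^{\theta-\gamma}$. On the half-plane $\Re\theta\geq\gamma$ this has positive real part, except at its zeros $\gamma_m$. Integrating along segments shows that $\phi$ is injective on this half-plane. If $\Re\alpha>\alpha_0$, the map $\theta\mapsto\alpha-p^{\theta-1}$ is a strict contraction of $\{\Re\theta\geq\Re\alpha-p^{\gamma-1}\}$ into itself. So $\phi(\theta)=\alpha$ has a unique solution $\Phi(\alpha)$ with real part greater than $\gamma$. It is analytic in $\alpha$, and $|\Phi(\alpha)-\alpha|\leq p^{\gamma-1}$.

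Define the entire function
$$\Lambda(u,\alpha)=\frac1{\Gamma(u-\alpha)}\prod_{l\geq0}\left(1+\frac{p^{u+l-1}}{u+l-\alpha}\right).$$
It satisfies
\begin{equation}\label{rec}\Lambda(u,\alpha)=(\phi(u)-\alpha)\Lambda(u+1,\alpha),\qquad\Lambda(u+\ii\omega,\alpha+\ii\omega)=\Lambda(u,\alpha),\end{equation}
and it vanishes exactly when $\phi(u+l)=\alpha$ for some integer $l\geq0$. For $0<x<1$ let
$$\Upsilon(u,\alpha)=\sum_{n\geq0}x^{u+n}\Gamma(u+n)\Lambda(u+n+1,\alpha),\qquad
F_s(\theta)=\frac{\Upsilon(\theta,\phi(\theta))}{\Gamma(s)\Lambda(s,\phi(\theta))}.$$
The $n$th term of the series is asymptotic to $x^{u+n}n^{\alpha-1}$, and $\Upsilon$ is analytic except at $u=0,-1,\ldots$.

\begin{lem}\label{laplace}
If $s>0$, $s\geq\gamma$, $0<x<1$ and $\Re\alpha>\alpha_0$, then
$$p\Gamma(s)\Lambda(s,\alpha)\int_0^\infty e^{-p\alpha t}\mu_s(t,x)\,dt=\Upsilon(\Phi(\alpha),\alpha)-\Upsilon(s,\alpha).$$
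\end{lem}
\begin{proof}
Both sides are analytic in $\alpha$, so we may take $\alpha$ real and large. Call the right side $R(x)$. The generator of $X$ is $p\cL-1$, where $\cL R(x)=x(1-x)R'(x)+R(px)/p$. Since $\cL x^u=\phi(u)x^u-ux^{u+1}$, the series telescopes by \eqref{rec} to give
$$(\cL-\alpha)\Upsilon(u,\alpha)=x^u\Gamma(u)\Lambda(u,\alpha).$$
As $\Lambda(\Phi(\alpha),\alpha)=0$, we get $(\alpha-\cL)R=\Gamma(s)\Lambda(s,\alpha)x^s$.

Clearly $R$ is bounded near $0$. As $x\uparrow1$ we have $(1-x)^\alpha\Upsilon(u,\alpha)\to\Gamma(\alpha)$ for every $u>0$, so $((1-x)/x)^\alpha R(x)\to0$. By the equation for $R$, the derivative of this last function is $O((1-x)^{\alpha-1})$. Hence $R$ is bounded near $1$ as well. Dynkin's formula applied to $e^{-(p\alpha-1)t}R(X_t)$ now gives the result.
\end{proof}

\begin{lem}\label{contour}
Let $s>\gamma$ and $0<x\leq\frac34$. In any vertical strip, for $|\Im\theta|$ large and uniformly in $x$,
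\begin{equation}\label{decay}|F_s(\theta)|\leq Cx^{\Re\theta}e^{-|\Im\theta|}.\end{equation}
Moreover, for $t>0$,
\begin{equation}\label{formula}\mu_s(t,x)=\frac1{2\pi\ii}\int_{\gamma-\ii\infty}^{\gamma+\ii\infty}e^{t\kappa(\theta)}F_s(\theta)\phi'(\theta)\,d\theta .\end{equation}
\end{lem}
\begin{proof}
In a vertical strip $z=p^{\theta-1}$ is bounded, and so
$$\Lambda(\theta+n+1,\phi(\theta))=\frac1{\Gamma(n+1-z)}\prod_{l>n}\left(1+\frac{zp^l}{l-z}\right)=O\left(\frac{(n+1)^C}{n!}\right).$$
Using $|\Gamma(\theta+n)|\leq|\Gamma(\theta)|\prod_{l=0}^{n-1}(|\theta|+l)$, $(n+1)^Cx^n=O((4/5)^n)$ and the binomial series, we get
$$|\Upsilon(\theta,\phi(\theta))|\leq Cx^{\Re\theta}|\Gamma(\theta)|5^{|\theta|}.$$
Also $1/\Lambda(s,\phi(\theta))\sim\Gamma(s-\phi(\theta))$ as $|\Im\theta|\to\infty$. Stirling's formula gives \eqref{decay}, because $\pi-\log5>1$.

Fix $\alpha'\in(\alpha_0,\phi(s))$. On the line $\Re\alpha=\alpha'$, Lemma \ref{laplace} and \eqref{rec} give
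$$\frac1pF_s(\Phi(\alpha))=\int_0^\infty e^{-p\alpha t}\mu_s(t,x)\,dt+\frac1p\sum_{n\geq0}\frac{x^{s+n}s(s+1)\cdots(s+n-1)}{\prod_{l=0}^n(\phi(s+l)-\alpha)}.$$
Here $(\phi(s+l)-\alpha)^{-1}=p\int_{-\infty}^0e^{-p\alpha t}e^{\kappa(s+l)t}dt$, and the series converges at $\alpha=\alpha'$. So the series is the two-sided Laplace transform of a non-negative function supported on $(-\infty,0]$. The left side is integrable along the line by \eqref{decay}. Fourier inversion at $t>0$, followed by the substitution $\alpha=\phi(\theta)$, therefore gives \eqref{formula} with the contour $\Phi(\alpha'+\ii\R)$.

This contour lies in a vertical strip and meets the real axis only at $\Phi(\alpha')\in(\gamma,s)$. By the injectivity of $\phi$, the integrand has no poles in $\Re\theta\geq\gamma$ except possibly at $s,s+1,\ldots$; when $\gamma=0$, the simple pole of $\Gamma(\theta)$ at $0$ is cancelled by $\phi'(0)=0$. We may thus move the contour to $\Re\theta=\gamma$.
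\end{proof}

For $\gamma>0$, the contribution of $\gamma_m$ to \eqref{formula} will involve
\begin{equation}\label{gdef}g_m(x)=-\frac{\partial\Upsilon}{\partial u}(\gamma_m,\alpha_m)
=\Gamma(\gamma_m)\Lambda(\gamma+1,\alpha_0)x^{\gamma_m}\log\frac1x+\beta_mx^{\gamma_m}+O(|x|^{\gamma+1}|\log x|).\end{equation}
The series defines $g_m$ in the slit disc $\{|x|<1\}\setminus(-1,0]$, the expansion holds as $x\to0$ there, and $\beta_m$ is a constant. Note that $\Lambda(\gamma+1,\alpha_0)>0$. All the $g_m$ can be expressed in terms of one function.

\begin{lem}\label{rho}
Let $\gamma>0$. There is a function $\rho$, analytic on $|\arg r|<\pi$ and not identically zero, such that $|\rho(r)|\leq C|r|^{\gamma/2}$ there and
\begin{equation}\label{grho}g_m(x)=\int_0^\infty e^{-r/x}\rho(r)r^{\ii\omega m-1}dr\qquad(m\in\Z,\ 0<x<1).\end{equation}
In particular $g_m$ continues analytically to $\Re x>0$.
\end{lem}
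\begin{proof}
Put
$$\rho(r)=\frac1{2\pi\ii}\int_{\gamma/2-\ii\infty}^{\gamma/2+\ii\infty}\frac{\pi^2r^u\Lambda(u+1,\alpha_0)}{\sin^2\pi(u-\gamma)}\,du .$$
For large $u$ in the right half-plane, $|\Lambda(u+1,\alpha_0)|\leq C/|\Gamma(u+1-\alpha_0)|$. Also $|\Gamma(y+\ii v)|\geq\Gamma(y)e^{-\pi|v|/2}$ for $y\geq\frac12$. So the integral converges uniformly on compact subsets of the sector and satisfies the stated bound, and the contour can be moved to $+\infty$. This gives
$$\rho(r)=-\sum_{n\geq0}\frac\partial{\partial u}\left[r^u\Lambda(u+1,\alpha_0)\right]_{u=\gamma+n},$$
which is asymptotic to $\Lambda(\gamma+1,\alpha_0)r^\gamma\log(1/r)$ as $r\downarrow0$. Since $x<1$ we may integrate term by term. Then \eqref{grho} follows from $\int_0^\infty e^{-r/x}r^{u-1}dr=x^u\Gamma(u)$ and the second identity in \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{annealed}]
For $|v|\leq\omega/2$ we have
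$$\kappa(\gamma_m+\ii v)-\lambda_m=p^\gamma(e^{-\ii Lv}-1+\ii Lv).$$
This is $-pLv^2/2+O(|v|^3)$ and has real part at most $-cv^2$. Let $B$ be continuous on $\Re\theta=\gamma$, with $|B(\theta)|\leq Ce^{-|\Im\theta|}$. Splitting the line into periods, putting $v=w/\sqrt t$ and using dominated convergence, we get
\begin{equation}\label{saddle}\frac1{2\pi\ii}\int_{\gamma-\ii\infty}^{\gamma+\ii\infty}e^{t\kappa(\theta)}B(\theta)\,d\theta=\frac{e^{\lambda t}}{\sqrt{2\pi pLt}}\left(\sum_{m\in\Z}B(\gamma_m)e^{2\pi\ii mt/T}+o(1)\right).\end{equation}
If $\gamma>0$, integration by parts replaces $F_s\phi'$ in \eqref{formula} by $-F_s'/(pt)$, and $F_s'$ decays as required by \eqref{decay} and Cauchy's estimate. Since $\phi'(\gamma_m)=0$, we obtain, for $s>\gamma>0$ and $x\leq\frac34$,
\begin{equation}\label{mus}\mu_s(t,x)=\frac{t^{-3/2}e^{\lambda t}}{\sqrt{2\pi p^3L}}\left(\sum_{m\in\Z}\frac{g_m(x)e^{2\pi\ii mt/T}}{\Gamma(s)\Lambda(s,\alpha_m)}+o(1)\right).\end{equation}
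The terms of the series are $O(e^{-\omega|m|})$, uniformly in $x$. We will also use the following consequence of \eqref{rec}, valid for $\gamma<1$:
\begin{equation}\label{Hsum}\sum_{n=1}^j\binom jn\frac{(-1)^{n-1}}{\Gamma(n)\Lambda(n,\alpha_m)}=\frac{H_m(j)}{\Lambda(1,\alpha_m)}.\end{equation}
Fix $j$, and let $\pi_t$ be the measure on $\N$ given by $\pi_t(k)=e^t\pr_j(D_t=k)/b(t)$.

\emph{The case $e^{-1}<p<p_c$.} The uniform bound follows from \eqref{binom} and \eqref{mus} with $s=\min(\gamma+\epsilon,1)$. By \eqref{binom}, \eqref{mus} and \eqref{Hsum}, for $x\leq\frac34$,
$$\ip{\pi_t}{f_x}=\sum_mH_m(j)c_mg_m(x)e^{2\pi\ii mt/T}+o(1),\qquad c_m=\frac{(2\pi p^3L)^{-1/2}}{\Lambda(1,\alpha_m)}\neq0 .$$
The series tends to $0$ as $x\to0$, uniformly in $t$. Since $f_x\geq1-e^{-1}$ on $[1/x,\infty)$, every sequence $(\pi_{t_n})$ with $t_n\to\infty$ is relatively compact in $\ell^1$. A finite measure is determined by its integrals against $f_x$, $0<x\leq\frac34$. So $\pi_t$ approaches in $\ell^1$ a continuous $T$-periodic family of measures, whose tails we call $h_k(t,j)$. Let $\nu_m$ be the $m$th Fourier coefficient of this family when $j=1$. Then
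\begin{equation}\label{gf}\ip{\nu_m}{f_x}=c_mg_m(x),\end{equation}
first for $x\leq\frac34$ and then, by analyticity, for $|1-x|<1$. For general $j$ the coefficient is $H_m(j)\nu_m$, and $\nu_m\neq0$ by \eqref{gdef}.

\emph{The case $p=e^{-1}$.} Here $\gamma=1$, and \eqref{mus} holds for $s\geq2$. We have $\partial_t\mu_1=\lambda\mu_1-p\mu_2$, so $e^{-\lambda t}\mu_1$ decreases. By Lemma \ref{laplace} and \eqref{rec}, its limit is
$$\lim_{\alpha\downarrow\alpha_0}p(\alpha-\alpha_0)\int_0^\infty e^{-p\alpha t}\mu_1\,dt=\lim_{\alpha\downarrow\alpha_0}\frac{\Upsilon(1,\alpha)-\Upsilon(\Phi(\alpha),\alpha)}{\Lambda(2,\alpha)}=0 .$$
Hence
$$\mu_1(t,x)=pe^{\lambda t}\int_t^\infty e^{-\lambda u}\mu_2(u,x)\,du=(c_0g_0(x)+o(1))\,t^{-1/2}e^{\lambda t}$$
for a constant $c_0>0$, the terms of \eqref{mus} with $m\neq0$ being averaged out by the integration. Now \eqref{binom} gives the uniform bound and $\ip{\pi_t}{f_x}\to jc_0g_0(x)$. As before, $\pi_t\to j\nu_0$ in $\ell^1$, where $\nu_0$ satisfies \eqref{gf}.

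In both cases \eqref{gf} says that $\sum_k\nu_0(k)z^k=\nu_0(\N)-c_0g_0(1-z)$, with $c_0>0$. By \eqref{gdef} and Lemma \ref{rho}, this function is analytic in $\{|z|<1+\delta\}\setminus[1,\infty)$ for some $\delta>0$. For such a function, the transfer theorem of Flajolet and Odlyzko \cite{fo} allows us to take coefficients term by term in the expansion \eqref{gdef}; the error term contributes $O(k^{-2-\gamma}\log k)$. The coefficient of $z^k$ in $(1-z)^\gamma\log\frac1{1-z}$ is asymptotic to $k^{-1-\gamma}\log k/\Gamma(-\gamma)$ if $0<\gamma<1$, and to $-k^{-2}$ if $\gamma=1$. That of $(1-z)^\gamma$ is of smaller order. This gives the stated tails of $\nu_0$.

\emph{The case $p=p_c$.} Here $\gamma=0$ and $L=p$. The function $B=F_s\phi'$ vanishes at $\gamma_m$ for $m\neq0$, and $B(0)=L\Lambda(1,\alpha_0)/(\Gamma(s)\Lambda(s,\alpha_0))$. So \eqref{formula} and \eqref{saddle} give
\begin{equation}\label{crit}\mu_s(t,x)\sim\frac{e^t}{\sqrt{2\pi t}}\,\frac{\Lambda(1,\alpha_0)}{\Gamma(s)\Lambda(s,\alpha_0)}.\end{equation}
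The uniform bound follows from \eqref{binom}, and by \eqref{Hsum} we have $\ip{\pi_t}{f_x}\to(2\pi)^{-1/2}H_0(j)$ for every $x\leq\frac34$. Subtracting this for two values of $x$ shows that $\pi_t(k)\to0$ for each $k$. As the total mass of $\pi_t$ is bounded, $\ip{\pi_t}{\one_{\geq k}-f_x}\to0$, which proves (c).
\end{proof}

We record some consequences, for all $p\leq p_c$. From now on $m=0$ unless $e^{-1}<p<p_c$. The uniform bound gives $h_k(t,j)\leq Cj^{\gamma+\epsilon}$. With the semigroup property and dominated convergence it also gives
\begin{equation}\label{harm}M_uh_k(t,\cdot)=e^{\lambda u}h_k(t+u,\cdot),\qquad\text{and hence}\qquad M_uH_m=e^{\lambda_mu}H_m .\end{equation}
The function $M_t\one_{\geq k}$ is non-decreasing in $j$, and it is concave when $k=1$ by \eqref{dual}. So $H_0$ is non-decreasing and concave, with $H_0(j)\leq Cj^{\gamma+\epsilon}$. Finally, choose $k$ with $\nu_m([k,\infty))\neq0$. The Fourier coefficients of the non-negative function $h_k(\cdot,j)-h_k(\cdot,j')$ are bounded by its mean, so there is a constant $K_m$ with
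\begin{equation}\label{dom}|H_m(j)-H_m(j')|\leq K_m(H_0(j)-H_0(j'))\qquad(j\geq j'\geq0).\end{equation}

\section{Almost sure asymptotics}\label{as}

We continue to assume that $p\leq p_c$. Fix $\eta=2^{-r}$ for an integer $r\geq0$, and define signed measures
$$\xi_0=Z_0,\qquad\xi_i=Z_{i\eta}-Z_{(i-1)\eta}M_\eta\quad(i\geq1).$$
Then
\begin{equation}\label{duhamel}\ip{Z_t}f=\sum_{i\leq t/\eta}\ip{\xi_i}{M_{t-i\eta}f}\qquad(t\in\eta\N).\end{equation}
The next lemma shows that the $\xi_i$ are exponentially smaller than the component itself.

\begin{lem}\label{noise}
There are $\epsilon,\delta>0$ such that $\|\xi\|=\sum_kk^{\gamma+\epsilon}|\xi(k)|$ satisfies $\E\|\xi_i\|\leq Ce^{(\lambda-\delta)i\eta}$.
\end{lem}
\begin{proof}
For $0<\theta\leq1$, concavity gives $Aj^\theta\leq\kappa(\theta)j^\theta$. For $1<\theta\leq2$ we have $Aj^\theta\leq\kappa(\theta)j^\theta+Cj$, because $(j+1)^{\theta-1}\leq j^{\theta-1}+1$ and, by H\"older's inequality, $\E\,\mathrm{Bin}(j,p)^\theta\leq(pj)^\theta+pj$. Now $Aj=2pj$, $\kappa'(\gamma)\leq0$, and $\kappa''\leq L^2$ on $[0,\infty)$. Gronwall's inequality therefore gives, for all small $\epsilon>0$,
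\begin{equation}\label{moments}\E\ip{Z_t}{j^2}\leq Ce^{(2p+p^2)t},\qquad\E\ip{Z_t}{j^{\gamma+2\epsilon}}\leq Ce^{(\lambda+4L^2\epsilon^2)t}.\end{equation}
Also, since $L\geq p$,
\begin{equation}\label{gap}\lambda=p\gamma+pe^{(1-\gamma)L}\geq p+p(\gamma+(1-\gamma)L)\geq p+p^2 .\end{equation}

Let $t=i\eta$. Then $\xi_i(k)$ is the increment over $[t-\eta,t]$ of the martingale $\ip{Z_u}{M_{t-u}\one_{\{k\}}}$, whose test function takes values in $[0,e]$. The duplication of a vertex of degree $d$ adds one vertex and changes at most $d$ other degrees, and it has no effect if $d=0$. So it changes the martingale by at most $2ed$, and uniformly in $k$
$$\E\xi_i(k)^2\leq4e^2\int_{t-\eta}^t\E\ip{Z_u}{j^2}\,du\leq Ce^{(2p+p^2)t}.$$
We use this for $k\leq J=e^{p^2t/12}$, and $\E|\xi_i(k)|\leq2\E Z_t(k)$ for $k>J$. With \eqref{moments} this gives
$$\E\|\xi_i\|\leq CJ^3e^{(p+p^2/2)t}+CJ^{-\epsilon}e^{(\lambda+4L^2\epsilon^2)t}.$$
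The first term is at most $Ce^{(\lambda-p^2/4)t}$ by \eqref{gap}. The second has exponent less than $\lambda$ if $\epsilon<p^2/(48L^2)$.
\end{proof}

\begin{prop}\label{quenched}
The martingales $e^{-\lambda_mt}\ip{Z_t}{H_m}$ converge almost surely and in $L^1$ to limits $W_m$. There are random continuous $T$-periodic functions $\Psi_k$ such that
$$\ip{Z_t}{\one_{\geq k}}/b(t)-\Psi_k(t)\to0\quad\text{almost surely.}$$
In the three cases of Proposition \ref{annealed}, respectively: $\Psi_k=W_0\nu_0([k,\infty))$; the Fourier coefficients of $\Psi_k$ are $W_m\nu_m([k,\infty))$; and $\Psi_k=(2\pi)^{-1/2}W_0$. Moreover $\sup_t\ip{Z_t}{\one_{\geq1}}/b(t)$ is integrable.
\end{prop}
\begin{proof}
By Lemma \ref{noise}, $V=\sum_i(1+i\eta)^\chi e^{-\lambda i\eta}\|\xi_i\|$ is integrable. By \eqref{harm}, the values of the martingale at the times $n\eta$ are the partial sums of $\sum_ie^{-\lambda_mi\eta}\ip{\xi_i}{H_m}$. This series is dominated by a multiple of $V$, which gives the first claim. Similarly
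$$\Psi_k(t)=\sum_{i\geq0}e^{-\lambda i\eta}\ip{\xi_i}{h_k(t-i\eta,\cdot)}=\lim_{n\to\infty}e^{-\lambda n\eta}\ip{Z_{n\eta}}{h_k(t-n\eta,\cdot)}$$
converges uniformly in $t\in\R$. The second expression shows that $\Psi_k$ does not depend on $r$, and that it has the stated form.

Since $b(t-u)/b(t)\leq(1+u)^\chi e^{-\lambda u}$, Proposition \ref{annealed} gives
\begin{equation}\label{major}M_{t-u}\one_{\geq1}(j)/b(t)\leq C(1+u)^\chi e^{-\lambda u}j^{\gamma+\epsilon}\qquad(0\leq u\leq t).\end{equation}
It also gives $M_{t-u}\one_{\geq k}(j)/b(t)-e^{-\lambda u}h_k(t-u,j)\to0$ for fixed $u$ and $j$. On the event $V<\infty$ we may therefore apply dominated convergence, in $i$ and $j$, to \eqref{duhamel}. This proves the convergence along $\eta\N$, and bounds $\ip{Z_t}{\one_{\geq1}}/b(t)$ by $CV$ there.

Finally, $\ip{Z_t}{\one_{\geq k}}$ is non-decreasing in $t$. So the bound extends to all $t$, and so does the convergence on letting $r\to\infty$, by the uniform continuity of $\Psi_k$.
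\end{proof}

The following argument is the one used by Jordan \cite{jordan} for the number of edges.

\begin{lem}\label{positive}
Almost surely $W_0>0$.
\end{lem}
\begin{proof}
Let $q$ be the probability that $W_0=0$ when the initial graph is a single edge. As $\E W_0>0$, we have $q<1$. From any edge $uw$, almost surely $u$ has a copy $u'$ joined to $w$, and later $w$ has a copy $w'$ joined to $u'$. The subgraphs descended from the disjoint edges $uw$ and $u'w'$ are independent copies of the process started from one edge. Since $H_0$ is non-decreasing, $W_0=0$ forces the corresponding limits for both subgraphs to vanish. So $\pr(W_0=0)\leq q^2$ for every initial graph. In particular $q\leq q^2$, and so $q=0$.
\end{proof}

Monotonicity of the degree counts also shows that $e^{\lambda t}\Psi_k(t)$ is non-decreasing. By periodicity,
\begin{equation}\label{harnack}\Psi_k(t)\leq e^{\lambda T}\Psi_k(t')\qquad\text{for all }t,t'.\end{equation}
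In particular $\Psi_1$ is strictly positive.

We now return to discrete time. Put $\tilde\Psi_k(\tau)=Y^{-\lambda}\Psi_k(\tau-\log Y)$. By \eqref{clock},
\begin{equation}\label{discrete}\frac1{b(\log n)}\sum_{l\geq k}N_{n,l}-\tilde\Psi_k(\log n)\to0\end{equation}
almost surely. This also holds in $L^1$. Indeed, choose $K$ so that $\pr(\sigma_n\leq K+\log n)\geq\frac12$ for all $n$. This event is independent of $G_n$, and on it $N_{n,+}/b(\log n)$ is at most a constant times the integrable supremum in Proposition \ref{quenched}. Hence the variables $N_{n,+}/b(\log n)$ are uniformly integrable. By Fatou's lemma and \eqref{harnack}, $\sup_\tau\tilde\Psi_1(\tau)$ is integrable too.

Taking $\Xi=\tilde\Psi_1$ gives the asymptotics in Theorem \ref{size} for $p\leq p_c$. Since $\pr(U_n=k\mid U_n\neq0)=\E N_{n,k}/\E N_{n,+}$, we also obtain Theorem \ref{main}(a), with $a_k=\nu_0(k)/\nu_0(\N)$.

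For $e^{-1}<p<p_c$, put
$$a_k(\tau)=\frac{\tilde\Psi_k(\tau)-\tilde\Psi_{k+1}(\tau)}{\tilde\Psi_1(\tau)}.$$
By \eqref{harnack}, $\tilde\Psi_k(\tau)/\tilde\Psi_1(\tau)$ is within a factor $e^{2\lambda T}$ of $\nu_0([k,\infty))/\nu_0(\N)$, which is asymptotic to $ck^{-\gamma}\log k$. So $(a_k(\tau))$ is a probability distribution satisfying the tail bounds of Theorem \ref{main}(b). These bounds are uniform in $\tau$, so \eqref{discrete} gives the convergence in $\ell^1$.

\section{Failure of convergence}\label{osc}

In this section $e^{-1}<p<p_c$. It remains to show that the periodic functions we have found are not constant. We treat the two factors of the Fourier coefficient $W_m\nu_m$ in turn, starting with the deterministic one.

\begin{lem}\label{nonprop}
We have $\nu_m(\N)\neq0$ for infinitely many $m$. For every $k\geq1$ and $a\in\R$, we have $\nu_m(k)\neq a\nu_m(\N)$ for infinitely many $m$.
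\end{lem}
\begin{proof}
Write $e^{-r/(1-z)}=e^{-r}\sum_{k\geq0}\ell_k(r)z^k$, where $\ell_0=1$ and $\ell_k$ is a polynomial of degree exactly $k$. Comparing coefficients of $z=1-x$ in \eqref{grho} and \eqref{gf}, we see that $\nu_m(\N)$ and $\nu_m(k)-a\nu_m(\N)$ both have the form
$$c_m\int_0^\infty e^{-r}P(r)\rho(r)r^{\ii\omega m-1}dr,$$
with $P=1$ and $P=-\ell_k-a$ respectively. Let $d$ be the degree of $P$, let $B=P\rho$, and suppose that only finitely many of these integrals are non-zero.

Up to a constant, the integrals are the Fourier coefficients in $\log r$ of
$$\Theta(r)=\sum_{n\in\Z}e^{-p^nr}B(p^nr).$$
So $\Theta$ is a finite linear combination of the functions $r^{\ii\omega m}$, and it extends to a bounded analytic function on $|\arg r|<\pi$. Consider
$$R(r)=\sum_{n\geq1}e^{-p^{-n}r}B(p^{-n}r)=\Theta(r)-\sum_{n\geq0}e^{-p^nr}B(p^nr).$$
By Lemma \ref{rho}, the second expression is analytic on $|\arg r|<\pi$, and it shows that $|e^rR(r)|\leq C(1+|r|)^{d+1}$ when $\Re r\leq1$. The first expression is valid for $\Re r>0$, and it shows that
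$$|e^rR(r)|\leq C(1+|r|)^{d+1}e^{-(1/p-1)\Re r}\qquad(\Re r\geq1).$$
Therefore $q(\zeta)=(1+\zeta)^{-2d-2}e^{\zeta^2}R(\zeta^2)$ is bounded and analytic on $\Re\zeta>0$, and decays faster than any exponential along the positive axis.

For any $K>0$, apply the Phragm\'en--Lindel\"of principle to $e^{K(\zeta-1)}q(\zeta)$, first in the two quadrants of $\Re\zeta\geq1$ and then in this half-plane. It shows that this function is bounded there by $\sup|q|$. Letting $K\to\infty$ gives $q=0$. But then $e^{-r/p}B(r/p)=R(r)-R(r/p)=0$ for all $r>0$, contradicting Lemma \ref{rho}.
\end{proof}

The argument of Lemma \ref{positive} does not apply to the complex limits $W_m$, because contributions can cancel. Instead we use a leaf attached to a vertex of large degree, whose contribution is almost additive.

\begin{lem}\label{nonzero}
Almost surely $W_m\neq0$ for every $m\in\Z$.
\end{lem}
\begin{proof}
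Fix $m$. We first find $d$ and $c_*>0$ such that $\pr(W_m\neq0)\geq c_*$ whenever the initial graph $G$ has a vertex $v$ of degree $1$ whose neighbour $w$ has degree $d_w\geq d$.

Deleting the descendants of $v$ from $\G_t$ leaves a copy $\G_t'$ of the process started from $G-v$. Let $W_m'$ be its martingale limit. Among the remaining vertices, only the descendants of $w$ have their degrees changed. Hence $W_m=W_m'+\Delta+R$, where
\begin{align*}
\Delta&=\lim_{t\to\infty}e^{-\lambda_mt}\sum_{u\text{ descended from }v}H_m(\deg_{\G_t}u),\\
R&=\lim_{t\to\infty}e^{-\lambda_mt}\sum_{u\text{ descended from }w}\left(H_m(\deg_{\G_t}u)-H_m(\deg_{\G'_t}u)\right).
\end{align*}
By \eqref{dom}, both are limits of martingales dominated by $K_me^{-\lambda t}\ip{Z_t}{H_0}$, which is uniformly integrable. In particular $\E\Delta=H_m(1)=1$. By \eqref{dom} and Fatou's lemma,
$$\E|R|\leq K_m(H_0(d_w)-H_0(d_w-1)).$$
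This tends to $0$ as $d_w\to\infty$, because $H_0$ is concave and $H_0(j)=o(j)$.

The variable $\Delta$ depends only on $\cT_v$, $\cT_w$ and the coins of the edge $vw$. So the joint law of $(\Delta,\cT_w)$ does not depend on $G$, and $\Delta$ and $W_m'$ are conditionally independent given $\cT_w$.

We claim that $\Delta$ is not almost surely a function of $\cT_w$. If it were, it would be independent of the event that $v$ does not duplicate before time $s$. Given this event, the degree of $v$ at time $s$ has mean $e^{ps}$. Since $H_0(j)\leq j$, we would get $\E|\Delta|\leq K_me^{(p-\lambda)s}$ for every $s$. By \eqref{gap} this contradicts $\E\Delta=1$.

Let $\Delta^*$ have the same conditional law as $\Delta$ given $\cT_w$, and be conditionally independent of $(\Delta,W_m')$. By the claim there are $\beta,c_*>0$, not depending on $G$, with $\pr(|\Delta-\Delta^*|>2\beta)\geq4c_*$. On this event $|W_m'+\Delta|$ or $|W_m'+\Delta^*|$ exceeds $\beta$, and these two variables have the same law. So $\pr(|W_m'+\Delta|>\beta)\geq2c_*$. Choosing $d$ large enough that $\pr(|R|>\beta)\leq c_*$ gives $\pr(W_m\neq0)\geq c_*$, as required.

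Now fix $k$ with $\nu_0(k)>0$, and suppose that $\G_t$ has a vertex $u$ of degree $k$, with a neighbour $w$. With a positive probability depending only on $p$, $k$ and $d$, the following happens during $[t,t+1]$: no neighbour of $u$ duplicates, $u$ duplicates at least $d$ times, and its first $d$ copies are joined only to $w$. In that case $\G_{t+1}$ is a graph of the kind considered above. So at any such time $t$, the conditional probability of $\{W_m=0\}$ given the past is at most $1-c$, for a fixed $c>0$.

Almost surely there are arbitrarily large such times, because $\Psi_k-\Psi_{k+1}$ has mean value $W_0\nu_0(k)>0$ over a period. By L\'evy's zero--one law, $\pr(W_m=0)=0$.
\end{proof}

We can now finish the proof of Theorem \ref{main}(b). The Fourier coefficients of $\tilde\Psi_k$ are $\tilde W_m\nu_m([k,\infty))$, where
$$\tilde W_m=Y^{-\lambda_m}W_m=\lim_{n\to\infty}n^{-\lambda_m}\sum_{j\geq1}N_{n,j}H_m(j).$$
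If $a_k(\cdot)$ were equal to a constant $a$, then $\tilde W_m(\nu_m(k)-a\nu_m(\N))=0$ for all $m$, which Lemmas \ref{nonprop} and \ref{nonzero} exclude. Every point of $\R/T\Z$ is a limit point of $(\log n)$, so $N_{n,k}/N_{n,+}$ does not converge. In the same way $\Xi=\tilde\Psi_1$ is not constant, which completes Theorem \ref{size} for $p\leq p_c$.

Next, $\tilde W_m$ is a function of $(G_n)$ and is therefore independent of $Y$. So
$$\E\tilde W_m\cdot\E Y^{\lambda_m}=\E W_m=\ip{Z_0}{H_m}.$$
The right side is a non-zero polynomial in $\alpha_m$, of degree one less than the maximum degree of $G_{n_0}$. Hence $\E\tilde W_m\neq0$ for all but finitely many $m$. If $\E N_{n,k}/\E N_{n,+}\to a$, the $L^1$ form of \eqref{discrete} would give $\E\tilde W_m\cdot(\nu_m(k)-a\nu_m(\N))=0$ for all $m$, again contradicting Lemma \ref{nonprop}. This completes the proof.

In the time parametrisation of \cite{hp21}, with no edge deletion, the expected degree distribution is the law of $D_t$ started from $Z_0/n_0$. By Proposition \ref{annealed}(a), this law conditioned on $D_t\neq0$ converges when $p=e^{-1}$. The last argument, with $\ip{Z_0}{H_m}$ in place of $\E\tilde W_m$, shows that it does not converge when $e^{-1}<p<p_c$. So in this range the hypothesis in \cite[Proposition 2.5]{hp21} cannot be dropped.

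\section{The critical and supercritical cases}\label{super}

We first complete Theorem \ref{size}. Let $p>p_c$. Then $S_t/t\to p-L>0$ and $S_t\leq pt$, so $1\leq I_\infty<\infty$. In this case we define $H_0$ to be the survival probability. By \eqref{dual} and \eqref{affine} with $x=1$,
$$H_0(j)=\lim_{t\to\infty}\pr_j(D_t\neq0)=\E f_{1/I_\infty}(j).$$
This is positive and non-decreasing for $j\geq1$. The martingale $e^{-t}\ip{Z_t}{H_0}$ is dominated by $e^{-t}|\G_t|$, so it converges almost surely and in $L^1$ to a limit $W_0$. The proof of Lemma \ref{positive} shows that $W_0>0$. Moreover $e^{-t}\ip{Z_t}{\one_{\geq1}-H_0}$ is a non-negative supermartingale whose mean tends to $0$. Thus $e^{-t}\ip{Z_t}{\one_{\geq1}}\to W_0$ almost surely, and Theorem \ref{size} holds with $\Xi=W_0/Y$.

We turn to Theorem \ref{main}(c). Let $p\geq p_c$ and put $x_t=x_t(y)=\exp(-(p-L)t-yL\sqrt t)$. It is enough to show, for each $y$ and each $\eta=2^{-r}$, that almost surely
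\begin{equation}\label{goal}\ip{Z_t}{f_{x_t}}/\ip{Z_t}{\one_{\geq1}}\to Q(y)\qquad\text{as }t\to\infty\text{ in }\eta\N .\end{equation}
To see this, note that if $y'<y<y''$ then $f_{x_t(y)}(j)$ tends to $0$ uniformly over $j\leq1/x_t(y')$, and to $1$ uniformly over $j\geq1/x_t(y'')$. As $Q$ is continuous, \eqref{goal} for rational $y$ shows that along $\eta\N$ the proportion of non-zero degrees exceeding $1/x_t(y)$ tends to $Q(y)$, even if the threshold is changed by a bounded factor. The number of degrees above a fixed threshold is non-decreasing in $t$, and $\ip{Z_{t+\eta}}{\one_{\geq1}}/\ip{Z_t}{\one_{\geq1}}\to e^\eta$. Letting $r\to\infty$ therefore extends the convergence to all $t$, and we conclude by \eqref{clock}.

\emph{The case $p=p_c$.} Here $x_t=e^{-yL\sqrt t}$ with $y>0$. By the estimates in the proof of \eqref{decay}, on $\Re\theta=0$ we have
$$F_s(\theta)\phi'(\theta)=x^\theta B(\theta)+O(xe^{-|\Im\theta|}).$$
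The function $B$ comes from the first term of $\Upsilon$ and does not depend on $x$; as before, it vanishes at $\gamma_m$ for $m\neq0$. Fix $u\geq0$ and repeat the proof of \eqref{saddle} at time $t-u$ with $x=x_t$. At $\theta=\ii w/\sqrt t$ the factor $x_t^\theta$ equals $e^{-\ii yLw}$. Since $L=p$, it multiplies the Gaussian integral $\int e^{-pLw^2/2}dw$, and hence \eqref{crit}, by $e^{-y^2/2}$. So for each $j$,
$$M_{t-u}f_{x_t}(j)/b(t)\to e^{-u}e^{-y^2/2}(2\pi)^{-1/2}H_0(j).$$
As $f_{x_t}\leq\one_{\geq1}$, the bound \eqref{major} lets us pass to the limit in \eqref{duhamel}. This gives $\ip{Z_t}{f_{x_t}}/b(t)\to e^{-y^2/2}(2\pi)^{-1/2}W_0$, which is \eqref{goal}.

\emph{The case $p>p_c$.} Let $s=t^{1/4}$ and $\psi_u(j)=\E_{x_t}f_{X_{t-u}}(j)$. By \eqref{dual}, $e^{-u}\ip{Z_u}{\psi_u}$ is a martingale on $[s,t]$, with final value $e^{-t}\ip{Z_t}{f_{x_t}}$. The function $\psi_u$ is concave and non-decreasing with values in $[0,1]$, so $0\leq\psi_u(j+1)-\psi_u(j)\leq1/j$. The duplication of a vertex $w$ at time $u$ thus changes the martingale by at most $e^{-u}(1+B_w)$, where $B_w$ is the sum of $1/\deg v$ over the neighbours $v$ of $w$. We have $\sum_wB_w\leq|\G_u|$ and $B_w\leq\deg w$.

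Choose an integer $q\geq3$ with $\kappa(q)<q$. For integers $l\geq1$ we have $Aj^l\leq\kappa(l)j^l+Cj^{l-1}$ and $\kappa(l)<\kappa(l+1)$. Starting from $Aj=2pj$, induction gives $\E\ip{Z_u}{j^q}\leq Ce^{\kappa(q)u}$. By H\"older's inequality,
$$\E\sum_wB_w^2\leq\left(\E|\G_u|\right)^{\frac{q-2}{q-1}}\left(\E\ip{Z_u}{j^q}\right)^{\frac1{q-1}}\leq Ce^{(2-\delta)u}$$
for some $\delta\in(0,1)$. So the increment of the martingale over $[s,t]$ has variance at most $Ce^{-\delta s}$. By the Borel--Cantelli lemma, it tends to $0$ almost surely along $\eta\N$.

Almost surely $e^{-s}|\G_s|$ is bounded, so all degrees in $\G_s$ are eventually less than $e^{2s}$. Also $e^{-s}\ip{Z_s}{H_0}\to W_0$. To prove \eqref{goal} it therefore remains to show that
\begin{equation}\label{unif}\sup_{1\leq j\leq e^{2s}}|\psi_s(j)-Q(y)H_0(j)|\to0 .\end{equation}
By \eqref{affine}, $\psi_s(j)=\E f_{X}(j)$, where $1/X=e^{-S_{t-s}}/x_t+I_{t-s}$. Let
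$$J_s=e^{-S_s}+I_s\geq1,\qquad E_t=\{S_{t-s}-S_s>\log(1/x_t)\}.$$
These are independent, and $J_s\to I_\infty$. By the central limit theorem $\pr(E_t)\to Q(y)$. Also, outside an event of vanishing probability, $S_{t-s}-\log(1/x_t)$ is greater than $t^{1/3}$ on $E_t$ and less than $-t^{1/3}$ off $E_t$. In the first case $XJ_s$ tends to $1$ in probability. In the second, $f_X(j)\leq jX\leq e^{2s-t^{1/3}}\to0$. Finally $|f_a(j)-f_{a'}(j)|\leq|\log(a/a')|$ for all $j$ and all $a,a'\in(0,1]$, because $ja(1-a)^{j-1}\leq1$. Hence, uniformly over $j\leq e^{2s}$,
$$\psi_s(j)=\pr(E_t)\,\E f_{1/J_s}(j)+o(1)=Q(y)H_0(j)+o(1).$$
This is \eqref{unif}, and the proof of Theorem \ref{main} is complete.

\end{document}
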